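\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Tree}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xy}{\overrightarrow{xy}}
\newcommand{\zw}{\overrightarrow{zw}}
\newcommand{\Cox}{\hfill$\Box$\par\medskip}
\newcommand{\Proof}{\noindent Proof: }

\begin{document}

\begin{center}
{\large\bf LOCAL CHARACTERISTICS OF SPANNING TREES\\ VIA EDGE EXCHANGE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent Running Head: SPANNING TREES AND EDGE EXCHANGE

\bigskip
\noindent{\bf ABSTRACT:}\\
Let $G$ be a connected graph that is finite or $\Z^d$-periodic, and let
$\Tree$ be its uniform spanning tree or forest. Burton and Pemantle showed
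that the probability that $\Tree$ contains a given finite set of edges is a
principal minor of the transfer-impedance matrix. A short proof is given
here. On a finite graph, each set of edges is assigned a determinant.
Kirchhoff's two laws show that this determinant vanishes unless the set is a
spanning tree, and that it is unchanged when one edge of a tree is exchanged
for another. The theorem then follows from additivity of the determinant in
its rows. The passage to periodic graphs rests on the maximum principle and
compactness, and is the same in every dimension and for all boundary
conditions.

\section{Introduction}

This note concerns uniform spanning trees of finite graphs and their limits
on periodic graphs. All graphs are connected and locally finite, and may have
parallel edges and self-edges. A graph is {\em periodic} if its vertex set is
$\Z^d\times S$, with $S$ finite, and the translations of $\Z^d$ are
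automorphisms. Finite graphs are the case $d=0$. As in \cite{BP}, a periodic
graph is taken to have the same degree $D$ at every vertex and at least one
self-edge. This can be arranged by adding self-edges, which lie in no tree.

Pemantle \cite{Pe} showed that uniform spanning trees of large cubes in
$\Z^d$ converge in distribution. The limit, on $\Z^d$ or on any periodic
graph, is called the {\em uniform essential spanning forest}. Burton and
Pemantle \cite[Theorem 4.2]{BP} expressed its finite-dimensional marginals as
determinants of differences of the Green's function. Our purpose is to give a
simpler proof of their theorem. The full statement is Theorem~\ref{transfer}
below. For finite graphs it reads as follows.

\begin{thm}\label{finite}
Let $G$ be a finite graph with arbitrarily oriented edges. For edges $e=\xy$
and $f$, let $M(e,f)$ be the current through $f$ when a unit current enters
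at $x$ and leaves at $y$, all edges having unit resistance. Equivalently,
$M(e,f)$ is the expected net number of crossings of $f$ by simple random walk
run from $x$ until it reaches $y$. Then the uniform spanning tree $\Tree$
satisfies, for distinct edges $e_1,\dots,e_k$,
\[
\Prob(e_1,\dots,e_k\in\Tree)=\det\big(M(e_i,e_j)\big)_{i,j\le k}.
\]
\end{thm}

The case $k=1$ is due to Kirchhoff \cite{Ki}, and $k=2$ to Brooks, Smith,
Stone and Tutte \cite{BSST}. The proof in \cite{BP} contracts one edge at a
time and applies the case $k=1$ to each contracted graph. Benjamini, Lyons,
Peres and Schramm \cite{BLPS} streamlined that induction using orthogonal
projections; see also \cite[Chapter 4]{LP}. The shortest proof we know of,
and the closest to ours, is that of Lyons \cite{Ly}. He constructs the
determinantal measure of a projection and shows, by exterior algebra or the
Cauchy--Binet formula, that its weights are proportional to squared minors of
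the incidence matrix. Those minors are then evaluated, as in the matrix-tree
theorem, and found to be $0$ or $\pm1$.

We keep the plan of writing down determinantal weights and checking that they
are uniform, but we never evaluate them. Instead, two row operations and a
row swap show that neighboring trees have equal weight. This removes the
Cauchy--Binet formula and the minors of the incidence matrix. Nor does it
call on contraction, a sampling algorithm or the case $k=1$. The weights
themselves are familiar: they are the usual point probabilities of a
determinantal measure (\cite[Corollary 4.4]{BP}, \cite[Lemma 2.1]{Ke}), and
determinants mixing cuts with cycles have long been used in network theory
\cite{BD,Ri}. What we have not seen elsewhere is the use of the exchange step,
Lemma~\ref{exchange}, to prove the theorem.

For infinite graphs, \cite{BP} constructs the Green's function by Fourier
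analysis and takes limits using Harnack principles, which come from a local
central limit theorem. In \cite{BLPS} the free and wired limits are
constructed in $\ell^2$ and then compared. We need only observe that the
voltages in finite graphs lie in $[0,1]$, and that bounded harmonic functions
on a periodic graph are constant. The latter is a form of the Choquet--Deny
theorem \cite{CD}. We include its short classical proof (compare \cite{Sp}).
The one result quoted without proof is the basic limit theorem for Markov
chains, which serves only to express $M$ through the Green's function.

Section 2 fixes notation and records Kirchhoff's laws. Section 3 shows that
transfer impedances of finite graphs converge and identifies the limit.
Section 4 states and proves the main theorem. A reader interested only in
Theorem~\ref{finite} may skip Section 3.

\section{Notation and Kirchhoff's Laws}

Let $G$ have vertex set $V$ and edge set $E$, and orient each edge once and
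for all. For $u:V\to\R$ put
\[
\nabla u(\xy)=u(x)-u(y),\qquad
\Delta u(z)=\sum_{w\sim z}\big(u(z)-u(w)\big),
\]
where neighbors are counted with multiplicity. Call $u$ {\em harmonic} if
$\Delta u=0$. We use the {\em maximum principle} in this form: if $u$ attains
its maximum and $\Delta u\le0$ at every vertex other than $x$, then
$u(x)=\max u$. Indeed, at a maximizing vertex where $\Delta u\le 0$ all
neighbors are maximizing too, so one can follow a path to $x$. In particular,
a harmonic function that attains its maximum is constant.

A {\em voltage} for the edge $e=\xy$ is a bounded function $v$ with
$\Delta v=\delta_x-\delta_y$. When $v$ exists and is unique up to an additive
constant, the {\em transfer impedance} of $e$ and $f$ is
\[
M(e,f)=\nabla v(f).
\]

Suppose that $G$ is finite. Give $\R^E$ the usual inner product and the
standard basis $\{\one_e\}$. Then
\[
\langle \one_e-\nabla v,\nabla\delta_z\rangle
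   =(\delta_x-\delta_y-\Delta v)(z)\qquad(z\in V).
\]
So $v$ is a voltage for $e$ exactly when $\nabla v$ is the orthogonal
projection of $\one_e$ onto the space of gradients. Voltages therefore exist
and are unique up to constants, and $M$ is the matrix of that projection. By
the maximum principle a voltage is largest at $x$ and smallest at $y$, and
$v(x)-v(y)=M(e,e)\le1$. Choosing the constant so that $v(y)=0$ gives
\begin{equation}\label{bound}
0\le v\le 1 .
\end{equation}

Still with $G$ finite, denote the rows of $M$ and of $I-M$ by
\[
a_e=M\one_e,\qquad b_e=\one_e-a_e .
\]
Let $c\in\R^E$ be the signed indicator of a cycle, equal to $+1$ on edges
traversed forwards, $-1$ on edges traversed backwards, and $0$ elsewhere. A
self-edge counts as a cycle. Every gradient sums to zero around a cycle, so
$Mc=0$. This is the {\em cycle law}
\begin{equation}\label{cycle}
\sum_e c(e)\,a_e=0 .
\end{equation}
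The {\em cut} of $U\subseteq V$ is the set of edges with exactly one endpoint
in $U$. Its signed indicator $s=\nabla\one_U$ is a gradient, so $(I-M)s=0$.
This is the {\em cut law}
\begin{equation}\label{cut}
\sum_e s(e)\,b_e=0 .
\end{equation}

Now suppose that $G$ is periodic. The transition matrix $A$ of simple random
walk is symmetric, and $\Delta=D(I-A)$. The Green's function $H(x,z)$ of
\cite{BP} is $\sum_n A^n(x,z)$ when $d\ge3$, and
$\sum_n[A^n(x,z)-A^n(x,x)]$ when $d\le2$. It enters only through the
combination $H(x,z)-H(x,w)-H(y,z)+H(y,w)$, for edges $e=\xy$ and $f=\zw$.
Under either definition this combination is
\begin{equation}\label{green}
H(e,f)=\sum_{n=0}^\infty\big[A^n(x,z)-A^n(x,w)-A^n(y,z)+A^n(y,w)\big].
\end{equation}
The convergence of this series is proved in Corollary~\ref{series}.

Finally, finite graphs $G_n$ are said to {\em approximate} $G$ if each vertex
of $G$ belongs to $G_n$ for all large $n$ and has the same incident edges
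there, with the same endpoints and orientations, as in $G$. The main example
is the subgraph induced on the cube $\{-n,\dots,n\}^d\times S$. (Should this
be disconnected, take the component of a fixed vertex.) Cubes with wired or
periodic boundary conditions are also examples.

\section{Harmonic Functions on $G$}

Throughout this section $G$ is periodic.

\begin{lem}\label{liouville}
Every bounded harmonic function on $G$ is constant.
\end{lem}

\Proof The set $\mathcal H$ of harmonic functions with $|h|\le1$ is compact
under pointwise convergence and invariant under translations. Fix a
translation $\tau$, and let $m$ be the supremum of $h(\tau z)-h(z)$ over
$h\in\mathcal H$ and $z\in V$. Translations commute with $\tau$, so $z$ may
be restricted to the finite set $\{0\}\times S$. The supremum is therefore
attained, say at $(h_0,z_0)$. The harmonic function $h_0\circ\tau-h_0$ then
attains its maximum, so it equals $m$ everywhere. Hence
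$jm=h_0(\tau^jz_0)-h_0(z_0)\le2$ for all $j\ge1$, and $m\le0$.

Since $\mathcal H=-\mathcal H$, it follows that $h\circ\tau=h$ for every
$h\in\mathcal H$ and every $\tau$. Thus $h$ takes finitely many values,
attains its maximum, and is constant. \Cox

\begin{cor}\label{compact}
Let $u_n:V\to\R$ be uniformly bounded, with $\Delta u_n\to\phi$ pointwise.
Then $\Delta u=\phi$ has a bounded solution, unique up to an additive
constant, and $\nabla u_n\to\nabla u$ pointwise.
\end{cor}

\Proof Every subsequence of $(u_n)$ has a further subsequence that converges
pointwise, and its limit is a bounded solution. By Lemma~\ref{liouville},
any two bounded solutions differ by a constant, so they have the same
gradient. \Cox

\begin{cor}\label{converges}
Every edge of $G$ has a voltage, unique up to an additive constant, so $M$ is
defined on $G$. If $G_n$ approximate $G$ and have transfer impedances $M_n$,
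then $M_n(e,f)\to M(e,f)$ for all edges $e,f$ of $G$.
\end{cor}

\Proof Let $e=\xy$. For large $n$, take the voltage for $e$ in $G_n$ that
satisfies (\ref{bound}). Let $u_n:V\to[0,1]$ agree with it on the vertices
belonging to $G_n$ and vanish elsewhere. At each fixed vertex,
$\Delta u_n=\delta_x-\delta_y$ for all large $n$. Now apply
Corollary~\ref{compact}. \Cox

\begin{cor}\label{series}
The series (\ref{green}) converges, and $H(e,f)=D\,M(e,f)$.
\end{cor}

\Proof Let $v$ be a voltage for $e=\xy$, and put
$\phi=\delta_x-\delta_y=D(I-A)v$. The functions
\[
u_N=D^{-1}\sum_{n<N}A^n\phi=v-A^Nv
\]
are bounded by $2\sup|v|$ and satisfy $\Delta u_N=\phi-A^N\phi$. For an
irreducible aperiodic Markov chain on a countable set, $\lim_N A^N(x,z)$
exists and does not depend on $x$ \cite[Chapter XV]{Fe}. Our walk is
aperiodic because there is a self-edge. As $A$ is symmetric,
$A^N\phi(z)=A^N(x,z)-A^N(y,z)\to0$. Corollary~\ref{compact} now gives
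$\nabla u_N(f)\to\nabla v(f)=M(e,f)$, and $D\,\nabla u_N(f)$ is the $N$th
partial sum of (\ref{green}). \Cox

\section{Transfer Impedance}

\begin{thm}[Burton and Pemantle]\label{transfer}
Let $G$ be periodic, let $G_n$ approximate $G$, and let $\Tree_n$ be a
uniform spanning tree of $G_n$. Then $\Tree_n$ converges in distribution to
a random set $\Tree$ of edges of $G$, whose law does not depend on the choice
of $G_n$. For distinct edges $e_1,\dots,e_k$,
\begin{equation}\label{main}
\Prob(e_1,\dots,e_k\in\Tree)=\det\big(M(e_i,e_j)\big)_{i,j\le k}.
\end{equation}
The entries are given, for $e=\xy$ and $f=\zw$, by
\begin{equation}\label{entries}
D\,M(e,f)=g(z)-g(w)=H(e,f),
\end{equation}
where $g$ is any bounded solution of $(I-A)g=\delta_x-\delta_y$. Such a
solution exists.
\end{thm}

\noindent Remark: In \cite{BP} the matrix may be defined either from $H$ or
from one particular bounded solution $g$, given there by a Fourier integral.
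Both definitions are covered by (\ref{entries}).

\medskip
Here is the idea. On a finite graph, each row of the identity matrix splits
as $\one_e=a_e+b_e$. Expanding $\det I=1$ accordingly gives one term for each
set of edges. Kirchhoff's laws show that only spanning trees contribute, and
that they contribute equally.

To be precise, let $G$ be finite, and list rows and columns in the same fixed
order of $E$. For $F\subseteq E$, let $q(F)$ be the determinant of the matrix
whose row in position $e$ is
\[
a_e\ \text{ if } e\in F,\qquad\qquad b_e\ \text{ if } e\notin F .
\]

\begin{lem}\label{exchange}
On any finite graph, $q$ vanishes on sets that are not spanning trees and
takes the same value on all spanning trees.
\end{lem}

\Proof If $F$ contains a cycle, then (\ref{cycle}) is a linear dependence
among the rows $a_e$, $e\in F$. If $(V,F)$ is disconnected, the cut of one of
its components is nonempty and avoids $F$, so (\ref{cut}) is a linear
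dependence among the rows $b_e$, $e\notin F$. In both cases $q(F)=0$.

Let $T\ne T'$ be spanning trees and pick $e\in T\setminus T'$. The two
components of $T-e$ determine a cut, in which $e$ is the only edge of $T$.
Some edge $f$ of $T'$ lies in this cut, and $f\notin T$. Then $T-e+f$ is a
spanning tree sharing one more edge with $T'$ than $T$ does. Repeating this
step leads from $T$ to $T'$, so it suffices to show that $q(T-e+f)=q(T)$.

Put $\sigma=1$ if $e$ and $f$ point the same way across the cut, and
$\sigma=-1$ otherwise. The cycle in $T+f$ crosses the cut one way along $f$
and back along $e$, and its other edges lie in $T-e$. The edges of the cut
other than $e$ and $f$ lie outside $T+f$. So (\ref{cycle}) and (\ref{cut})
give
\[
a_f-\sigma a_e\in\operatorname{span}\{a_{e'}:e'\in T-e\},\qquad
b_e+\sigma b_f\in\operatorname{span}\{b_{e'}:e'\notin T+f\}.
\]
The matrices defining $q(T-e+f)$ and $q(T)$ differ only in positions $e$ and
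$f$, and the vectors in braces are their common rows. We may therefore
replace $a_f$ by $\sigma a_e$ and $b_e$ by $-\sigma b_f$ without changing the
determinant. Displaying only the rows in positions $e$ and $f$, in that
order,
\[
q(T-e+f)=\det(b_e,\,a_f)=\det(-\sigma b_f,\,\sigma a_e)
        =\det(a_e,\,b_f)=q(T).
\]
\Cox

\noindent Proof of Theorem~\ref{transfer}: First take any finite graph,
regular or not, and a set $K$ of its edges. Consider the matrix with row
$a_e$ for $e\in K$ and row $\one_e=a_e+b_e$ for $e\notin K$. Compute its
determinant once by additivity in the rows outside $K$, and once by expanding
along those unit rows. The result is
\begin{equation}\label{sum}
\sum_{F\supseteq K}q(F)=\det\big(M(e,f)\big)_{e,f\in K}.
\end{equation}
For $K=\emptyset$ this says $\sum_Fq(F)=\det I=1$. By Lemma~\ref{exchange},
$q$ is then the uniform distribution on spanning trees, and (\ref{sum}) is
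formula (\ref{main}) for the finite graph.

Now let $G$ be periodic and $K$ a finite set of its edges. By the finite case
and Corollary~\ref{converges},
\[
\Prob(K\subseteq\Tree_n)=\det\big(M_n(e,f)\big)_{e,f\in K}
   \longrightarrow\det\big(M(e,f)\big)_{e,f\in K}.
\]
By inclusion-exclusion, the probability of every cylinder event converges, to
a limit determined by $M$. These limits are consistent, so they define the
law of a random set $\Tree$, which satisfies (\ref{main}). Finally, the
bounded solutions of $(I-A)g=\delta_x-\delta_y$ are exactly $D$ times the
voltages for $e$. Their existence and (\ref{entries}) thus follow from
Corollaries \ref{converges} and \ref{series}. \Cox

The same expansion handles absent edges, as in \cite[Corollary 4.4]{BP}.

\begin{cor}
Let $K$ and $L$ be disjoint finite sets of edges. The probability that
$\Tree$ contains $K$ and avoids $L$ is the determinant of the matrix indexed
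by $K\cup L$ whose rows are taken from $M$ for $e\in K$ and from $I-M$ for
$e\in L$.
\end{cor}

\Proof On a finite graph, repeat the derivation of (\ref{sum}) with row $b_e$
in place of $\one_e$ for $e\in L$. Then apply Corollary~\ref{converges}. \Cox

We close with the random walk description of $M$ in Theorem~\ref{finite},
which is all that remains of that theorem. Let $G$ be finite and $e=\xy$. Run
simple random walk from $x$ until it reaches $y$, and let $v(z)$ be the
expected number of steps taken from $z$, divided by the degree of $z$. The
expected number of steps from $z$ along any one given edge is then $v(z)$, so
$\nabla v(f)$ is the expected net number of crossings of $f$. Moreover,
$\Delta v(z)$ is the expected number of departures from $z$ minus arrivals at
$z$, which is $\delta_x(z)-\delta_y(z)$. Hence $v$ is a voltage for $e$, and
$\nabla v(f)=M(e,f)$.

\end{document}
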